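\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{HYPERBOLIC $d$-SPACE IS $d$-COLOURABLE\\ WITH LINEAR GROWTH, UNLESS $d=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colourings whose monochromatic components grow slowly are a recent source of obstructions to coarse embeddings. At large scales, hyperbolic space $\HH^d$ needs $d+1$ colours if the components are to be uniformly bounded. Hume, Mackay, and Tessera showed that $d$ colours suffice if the components may have growth $O(r^d)$, and conjectured that $o(r^d)$ is impossible. We settle this conjecture in every dimension. It is false for all $d\ge3$: there are $d$-colourings in which each component stays close to a bounded number of geodesics, and so has growth $O(r)$. This is optimal, and the construction works in every Hadamard manifold of dimension $d\ge 3$ and pinched negative curvature. For $d=2$ the conjecture is true: every $2$-colouring of $\HH^2$ has components of growth $\Omega(r^2)$.
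\end{abstract}

\section{Introduction}

Asymptotic dimension, introduced by Gromov \cite{gromov}, is one of the few invariants that can show that one metric space does not coarsely embed in another. A space $X$ has $\asdim(X)\le m$ if, for every $R>0$, its points can be coloured with $m+1$ colours so that the monochromatic $R$-components\footnote{Two points are in the same \defin{monochromatic $R$-component} if they are joined by a finite sequence of points, all of one colour, in which consecutive points are at distance at most $R$.} have uniformly bounded diameter. This invariant loses its force once the target is multiplied by a Euclidean space of high dimension. To deal with such targets, Buyalo and Schroeder \cite{bs} allowed unbounded components that satisfy a doubling condition. Hume, Mackay, and Tessera \cite{hmt} instead restricted the growth\footnote{The \defin{growth} of a family $\mathcal{A}$ of subsets of $X$ is the function whose value at $r$ is the supremum of the sizes of the $1$-separated sets that lie in one member of $\mathcal{A}$ and in one ball of radius $r$. The definitions in \cite{hmt} are phrased for uniformly discrete spaces. Replacing one of our manifolds by a net does not affect any of the dimensions considered here.} of the components. For a set $\mathcal{F}$ of functions, $\asdim_{\mathcal{F}}(X)$ is the least $m$ such that, for every $R>0$, some $(m+1)$-colouring of $X$ has monochromatic $R$-components whose growth is bounded by a member of $\mathcal{F}$. We write $\poly(p)$ for the set of non-decreasing functions in $O(r^p)$.

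These invariants and their uniform variants yield many non-embedding theorems, including the answer \cite{hmt} to a question of Benjamini, Schramm, and Tim\'ar \cite{bst}. The central example is real hyperbolic space $\HH^d$, $d\ge 2$, whose asymptotic dimension is $d$. Hume, Mackay, and Tessera proved that
\begin{equation}\label{known}
  \asdim_{\poly(d)}(\HH^d)=d-1 \enspace ,
\end{equation}
and that the value remains $d-1$ when all subexponential functions are allowed. Thus exactly one colour can be saved, and the issue is how much growth this costs. They conjectured that their construction cannot be improved \cite[Section~1.4]{hmt}:
\begin{quote}
  If $o(\poly(d))$ denotes the set of non-decreasing functions in $o(r^d)$, then $\asdim_{o(\poly(d))}(\HH^d)=d$.
\end{quote}
They also singled out the weaker equality $\asdim_{\poly(d-1)}(\HH^d)=d$, which they note holds when $d=2$. We show that both statements fail for every $d\ge 3$. Linear growth is enough, and constant curvature is not needed.

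\begin{thm}\label{upper}
  Let $X$ be a complete simply connected Riemannian manifold of dimension $d\ge3$ whose sectional curvatures lie between two negative constants. For every $R>0$ there exist $K$ and a $d$-colouring of $X$ in which each monochromatic $R$-component lies in the $K$-neighbourhood of a union of at most $K$ geodesics. In particular, $\asdim_{\poly(1)}(X)\le d-1$.
\end{thm}

In the one remaining dimension we prove the conjecture, with a bound at every radius.

\begin{thm}\label{lower}
  For every $2$-colouring of $\HH^2$ there exists $c>0$ such that the growth of the monochromatic $3$-components is at least $cr^2$ for all $r\ge1$.
\end{thm}

A family of $R$-components of growth $o(r)$ has uniformly bounded diameter. Together with the results of \cite{hmt} quoted above, our theorems therefore determine the invariant for every exponent.

\begin{cor}
  Let $p_2:=2$ and let $p_d:=1$ for $d\ge3$. For every $d\ge 2$ and every real $p\ge0$, $\asdim_{\poly(p)}(\HH^d)$ equals $d$ if $p<p_d$ and equals $d-1$ if $p\ge p_d$.
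\end{cor}

Theorem~\ref{upper} also applies to the complex, quaternionic, and octonionic hyperbolic spaces, for which \cite{hmt} gives the matching lower bound $d-1$ and conjectures that polynomial growth attains it. The theorem is consistent with Buyalo and Schroeder's result that $\HH^d$ has hyperbolic dimension $d$ \cite{bs}. Their definition imposes a single doubling bound on all finite unions of members of a cover. Theorem~\ref{upper} shows that, for $d\ge3$, their result fails if the bound is imposed only on individual members.

\section{Proof of Theorem~\ref{upper}}

After rescaling, the curvatures of $X$ lie in $[-b^2,-1]$. In this section, constants and asymptotic notation depend only on $d$ and $b$. Let $n:=d-1\ge2$, and let $I:=[-1,1]^n$ with the maximum norm $|\cdot|$. We often write a point of $I$ as $r\theta$ with $r\in[0,1]$ and $\theta\in\partial I$. We check Lipschitz bounds piece by piece, using the fact that a map on a length space is $M$-Lipschitz if it is $M$-Lipschitz on each set of a locally finite closed cover.

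\subsection{Horospheres}

We use the following standard facts; see Heintze and Im Hof \cite{hih}. A Busemann function $\beta$ on $X$ is convex and $C^2$, with gradient of length $1$. Its gradient flow identifies $X$ with $Z\times\R$, where $Z:=\beta^{-1}(0)$ and $\beta(z,t)=t$. We call $t$ the \defin{depth}. Each \defin{vertical line} $\{z\}\times\R$ is a unit-speed geodesic orthogonal to the horospheres $Z\times\{t\}$. Flowing for time $s\ge0$ stretches each vector tangent to a horosphere by a factor between $e^s$ and $e^{bs}$. Hence, if $\rho_t$ is the length metric of $Z\times\{t\}$, viewed as a metric on $Z$, then
\begin{equation}\label{stretch}
  e^s\rho_t\le\rho_{t+s}\le e^{bs}\rho_t \qquad (s\ge0)\enspace .
\end{equation}
For $\HH^d$ one has $Z=\R^n$, and $\rho_t$ is $e^t$ times the Euclidean metric.

The manifold $Z$ is contractible, so we may fix an orientation. An \defin{$M$-chart at depth $t$} is an orientation-preserving $M$-bi-Lipschitz embedding $\varphi:I\to(Z,\rho_t)$. Its \defin{centre} is $\varphi(0)$ and its \defin{core} is $\varphi(\frac12I)$. For $0<\lambda\le1$, invariance of domain shows that a path from the centre that leaves $\varphi(\lambda I)$ must meet $\varphi(\lambda\partial I)$. Thus $\varphi(\lambda I)$ contains the open ball of radius $\lambda/M$ about the centre.

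\begin{lem}\label{charts}
  There is a constant $A\ge1$ such that, at every depth, every point of $Z$ is the centre of an $A$-chart.
\end{lem}

\begin{proof}
  Given $(z,t)$, let $o:=(z,t-1)$ and let $u_0$ be the unit vector at $o$ pointing to $(z,t)$. By Rauch comparison, $\exp_o$ is $O(1)$-bi-Lipschitz on the ball of radius $2$. For a unit vector $u$ at $o$, let $f_u(r):=\beta(\exp_o(ru))-\beta(o)$. This function is convex, $f_u(0)=0$, and $f_u(r)\le r$. For $r\in[0,2]$ it is $O(1)$-Lipschitz in $u$. Since $f_{u_0}(2)=2$, we have $f_u(2)\ge1$ on a convex spherical cap of constant radius about $u_0$. For $u$ in this cap there is a unique $r(u)\in[1,2]$ with $f_u(r(u))=1$. If $r(u')\ge r(u)$, then convexity gives
  \[
    \tfrac12(r(u')-r(u))\le f_u(r(u'))-1=f_u(r(u'))-f_{u'}(r(u'))=O(\|u-u'\|)\enspace .
  \]
  So $u\mapsto\exp_o(r(u)u)$ is an $O(1)$-bi-Lipschitz embedding of the cap in $X$, with image in $Z\times\{t\}$. The same bounds hold for $\rho_t$, since the cap is convex and $\rho_t$ is at least the distance in $X$. Parametrizing a central part of the cap by $I$, with the correct orientation, gives the chart.
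\end{proof}

Let $\delta:=1/(10A)$. Every $\rho_t$-ball of radius $9\delta$ lies in the image of an $A$-chart, so its $\varepsilon$-separated subsets have size $O(\varepsilon^{-n})$ for $\varepsilon\le 1$. We refer to this as the \defin{packing bound}.

\subsection{Partitions of Unity}

For a countable set $V$, let $\Delta(V)$ be the set of finitely supported probability vectors on $V$, with the $\ell^1$ norm $\|\cdot\|$. We identify each \defin{vertex} $v\in V$ with the vector supported on $\{v\}$. Let $\Delta_m(V)$ consist of the vectors whose support has size at most $m+1$. Our colouring comes from the usual correspondence between colourings and maps to complexes \cite[1.E]{gromov}.

\begin{obs}\label{colouring}
  Let $F:X\to\Delta_n(V)$ satisfy $\|F(x)-F(y)\|<1/d^2$ whenever $\dist(x,y)\le R$. Then $X$ has a $d$-colouring in which each monochromatic $R$-component lies in $\{x:F(x)_v>0\}$ for some $v\in V$.
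\end{obs}

\begin{proof}
  Sort the coordinates of $F(x)$ as $\mu_1\ge\mu_2\ge\cdots$. Since $\mu_1\ge1/d$ and $\mu_{d+1}=0$, some $j\le d$ has $\mu_j-\mu_{j+1}\ge1/d^2$. Give $x$ colour $j$, and let $S_x\subseteq V$ index the $j$ largest coordinates. Suppose $x$ and $y$ have the same colour and $S_x\ne S_y$. Taking $v\in S_x\setminus S_y$ and $w\in S_y\setminus S_x$, both $F(x)_v-F(x)_w$ and $F(y)_w-F(y)_v$ are at least $1/d^2$, so $\dist(x,y)>R$. Hence $S_x$ is constant on each monochromatic $R$-component.
\end{proof}

The next lemma provides a partition of unity on each horosphere for which the points with support of size $n+1$ are confined to small cubes. The proof uses the radial projection method of Federer and Fleming \cite{ff}. When no confusion is possible, we identify a chart with its image.

\begin{lem}\label{unity}
  There is a constant $C$ with the following property. For every $t$, the space $(Z,\rho_t)$ has a maximal $\delta$-separated set $V$, subsets $(W_v:v\in V)$, a $C$-Lipschitz map $g:Z\to\Delta_n(V)$, and a locally finite family of $C$-charts with disjoint interiors, called \defin{flat cells} and \defin{critical cells}, such that:
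  \begin{compactenum}[(i)]
    \item $W_v$ lies within distance $2\delta$ of $v$ and contains every $z$ with $g(z)_v>0$. Each point is in at most $n+1$ of the sets $W_v$, and each ball of radius $1/C$ is contained in one of them.
    \item The flat cells are indexed by $V$. The cell of $v$ has centre $v$, lies within distance $\delta$ of $v$, and is mapped to $v$ by $g$.
    \item Each critical cell $\varphi$ has an associated set $\tau\subseteq V$ of size $n+1$ and a vertex $v\in\tau$ such that $\varphi(I)\subseteq\bigcap_{w\in\tau}W_w$, $g(\varphi(I))\subseteq\Delta(\tau)$, and
    \[
      g(\varphi(r\theta))=
      \begin{cases}
        v & \text{if $r\le1/2$,}\\
        (2-2r)v+(2r-1)g(\varphi(\theta)) & \text{if $r\ge1/2$.}
      \end{cases}
    \]
    \item Outside the interiors of the critical cells, $g$ takes values in $\Delta_{n-1}(V)$.
  \end{compactenum}
\end{lem}

\begin{proof}
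  Choose any maximal $\delta$-separated set $V$. Initially, let $g(z)$ be the normalization of the vector with coordinates
  \[
    \max\{0,\ \rho_t(z,V)+\delta/2-\rho_t(z,v)\}\qquad(v\in V)\enspace .
  \]
  These coordinates are $2$-Lipschitz and sum to at least $\delta/2$. The coordinate of $v$ vanishes unless $\rho_t(z,v)\le3\delta/2$, so $O(1)$ of them are non-zero at each point. Thus $g$ is $O(1)$-Lipschitz. Also, $g=v$ on the ball of radius $\delta/4$ about $v$. By Lemma~\ref{charts}, this ball contains an $O(1)$-chart with centre $v$, which we take as the flat cell of $v$. We will modify $g$ a constant number of times without enlarging the support of any $g(z)$, so (ii) will continue to hold.

  Suppose that $g$ currently takes values in $\Delta_m(V)$, where $n\le m=O(1)$. For each $\tau\subseteq V$ of size $m+1$, let $\Omega_\tau$ be the set of points at which $g$ has support $\tau$. These sets are open, disjoint, and locally finite. The closure of each non-empty $\Omega_\tau$ lies in an $A$-chart $\varphi_\tau$.

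  Let $J\subseteq I$ be a union of $O(1)$ cubes of dimension less than $m$. Then $g(\varphi_\tau(J))$ is covered by $O(\varepsilon^{1-m})$ balls of radius $\varepsilon$, so its $\varepsilon$-neighbourhood meets $\Delta(\tau)$ in $m$-dimensional volume $O(\varepsilon)$. For a small enough constant $\varepsilon\le 1/(4m+4)$, we can therefore choose $q\in\Delta(\tau)$, with all $m+1$ coordinates at least $1/(2m+2)$, at distance at least $\varepsilon$ from $g(\varphi_\tau(J))$. The radial projection $p$ from $q$ to the boundary of $\Delta(\tau)$ fixes that boundary and is $O(1)$-Lipschitz on the points at distance at least $\varepsilon$ from $q$.

  If $m>n$, take $J=I$ and replace $g$ by $p\circ g$ on each $\Omega_\tau$. The new map is $O(1)$-Lipschitz and takes values in $\Delta_{m-1}(V)$. Repeat until $m=n$, and at that moment define $W_v:=\{z:g(z)_v>0\}$. Every $g(z)$ has a coordinate at least $1/(n+1)$, which stays positive on a ball of constant radius about $z$. This gives (i).

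  Finally, for $m=n$, divide $I$ into $O(1)$ congruent cubes on each of which $g\circ\varphi_\tau$ varies by less than $1/(4n+4)$, and let $J$ be the union of their boundaries. For each of these cubes $Q$ such that $g(\varphi_\tau(Q))$ has a point at distance less than $\varepsilon$ from $q$, make $\varphi_\tau(Q)$ a critical cell, parametrized by rescaling $Q$. All of $g(\varphi_\tau(Q))$ is then at distance less than $1/(2n+2)$ from $q$, so $\varphi_\tau(Q)\subseteq\Omega_\tau$. Consequently, all cells have disjoint interiors. On the part of $\Omega_\tau$ outside the interiors of the critical cells, $g$ stays at distance at least $\varepsilon$ from $q$, and we replace it by $p\circ g$. Inside each critical cell, choose any $v\in\tau$ and define $g$ from its new boundary values by the formula in (iii). The result is $O(1)$-Lipschitz and satisfies (i)--(iv).
\end{proof}

Note that every cell has diameter at most $4\delta$, and that $g$ maps its core to a single vertex.

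\subsection{Bubbles}

A \defin{bubble} is a Lipschitz map $\omega:I\to\Delta_n(V)$ that sends $\partial I$ to a single vertex $\omega_*$. For $\mu\in\Delta_1(V)$, define $\omega^\mu$ on $\frac12I$ by
\begin{equation}\label{collar}
  \omega^\mu(u):=
  \begin{cases}
    \omega(4u) & \text{if $|u|\le1/4$,}\\
    (2-4|u|)\,\omega_*+(4|u|-1)\,\mu & \text{if $1/4\le|u|\le1/2$.}
  \end{cases}
\end{equation}
The vectors in the second line have support of size at most $3\le n+1$, so $\omega^\mu$ takes values in $\Delta_n(V)$. This is the step that needs $d\ge3$. If a map on $Z$ equals $\mu$ on the core of a chart $\varphi$, then we \defin{insert} $\omega$ in $\varphi$ by redefining the map on the core to be $\omega^\mu\circ\varphi^{-1}$. The values on the boundary of the core do not change. If $\omega$ is $O(1)$-Lipschitz, then $\omega^\mu(u)$ is $O(1)$-Lipschitz jointly in $u$ and $\mu$.

We need two lemmas about bubbles. The first says that one set of vertices can be exchanged for another, at the price of one bubble per critical cell. Any map $\pi:V\to U$ extends linearly to a $1$-Lipschitz map $\Delta(V)\to\Delta(U)$, which we also call $\pi$.

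\begin{lem}\label{rename}
  Take the objects given by Lemma~\ref{unity} at depth $t$, a countable set $U$ disjoint from $V$, and a map $\pi:V\to U$. There is a homotopy $H_s:(Z,\rho_t)\to\Delta_n(U\cup V)$, $s\in[0,1]$, that is $O(1)$-Lipschitz in both variables and has the following properties:
  \begin{compactenum}[(i)]
    \item $H_0=\pi\circ g$, and $H_1$ is obtained from $g$ by inserting an $O(1)$-Lipschitz bubble $\omega_\varphi$ in each critical cell $\varphi$. If $\tau$ is the set associated with $\varphi$, then $\omega_\varphi$ takes values in $\Delta_n(\tau\cup\pi(\tau))$.
    \item On the flat cell of $v$, $H_s=(1-s)\pi(v)+sv$.
    \item The support of $H_s(z)$ is contained in $\bigcup_{v:\,z\in W_v}\{v,\pi(v)\}$.
  \end{compactenum}
\end{lem}

\begin{proof}
  Order $V$ linearly. For $\mu\in\Delta_{n-1}(V)$, let $\mu^{[s]}$ be the first $s$ units of its mass; that is,
  \[
    \mu^{[s]}_v:=\min\Bigl\{s,\sum_{w\le v}\mu_w\Bigr\}-\min\Bigl\{s,\sum_{w<v}\mu_w\Bigr\}\enspace .
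  \]
  Let $h_s(\mu):=\mu^{[s]}+\pi(\mu-\mu^{[s]})$. This is $O(1)$-Lipschitz in $s$ and $\mu$, with $h_0(\mu)=\pi(\mu)$ and $h_1(\mu)=\mu$. At most one $v$ has $0<\mu^{[s]}_v<\mu_v$, so $h_s(\mu)\in\Delta_n(U\cup V)$. Outside the interiors of the critical cells, set $H_s:=h_s\circ g$. This gives (ii).

  Consider a critical cell $\varphi$, with $\tau$ and $v$ as in Lemma~\ref{unity}(iii). For $\theta\in\partial I$, write $g_\theta:=g(\varphi(\theta))\in\Delta_{n-1}(\tau)$, and define
  \[
    \gamma(\theta,x):=
    \begin{cases}
      (1-x)\pi(v)+x\pi(g_\theta) & \text{if $0\le x\le1$,}\\
      h_{x-1}(g_\theta) & \text{if $1\le x\le2$,}\\
      (3-x)g_\theta+(x-2)v & \text{if $2\le x\le3$.}
    \end{cases}
  \]
  The first line is supported on $\pi(\tau)$ and the third on $\tau$, so all values of $\gamma$ lie in $\Delta_n(\tau\cup\pi(\tau))$. Let
  \[
    \alpha_0(r):=\max\{0,2r-1\},\qquad \alpha_1(r):=\min\{12r,\,3,\,4-2r\},\qquad \alpha_s:=(1-s)\alpha_0+s\alpha_1\enspace ,
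  \]
  and set $H_s(\varphi(r\theta)):=\gamma(\theta,\alpha_s(r))$ and $\omega_\varphi(r\theta):=\gamma(\theta,3r)$. The map $\gamma$ is $O(1)$-Lipschitz in $x$ and $O(x)$-Lipschitz in $\theta$, and $\alpha_s(r)\le12r$. Hence both maps are well defined at $r=0$ and are $O(1)$-Lipschitz. Since $\alpha_s(1)=1+s$, the two definitions of $H_s$ agree on $\varphi(\partial I)$.

  By the formula in Lemma~\ref{unity}(iii), $H_0=\pi\circ g$ on the cell, and $H_1=g$ where $r\ge1/2$. Since $\gamma(\theta,3)=v$, the map $\omega_\varphi$ is a bubble, and $H_1\circ\varphi=\omega_\varphi^{\,v}$ on $\frac12I$. This proves (i). Property (iii) follows from Lemma~\ref{unity}(i) and the inclusion $\varphi(I)\subseteq\bigcap_{w\in\tau}W_w$.
\end{proof}

The second lemma will let us move a bubble from a cell into a much smaller one.

\begin{lem}\label{shrink}
  For every $M$ there exists $M'$ with the following property. If $\psi:I\to\frac14I$ is an orientation-preserving $M$-bi-Lipschitz embedding, then there is an $M'$-Lipschitz map $\sigma:\frac12I\to\frac12I$ that fixes $\frac12\partial I$ pointwise, satisfies $\sigma(\psi(u))=u$ for all $u\in\frac12I$, and sends every point outside $\psi(\frac12I)$ to $\frac12\partial I$.
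\end{lem}

\begin{proof}
  Let $p$ be the radial projection from $\psi(0)$ to $\frac12\partial I$. Points outside the interior of $\psi(I)$ are at distance at least $1/M$ from $\psi(0)$, so the Lipschitz constant of $p$ on these points is bounded in terms of $M$. As $\psi$ is an orientation-preserving embedding, the map $\eta:=2p\circ\psi|_{\partial I}$ from $\partial I$ to itself has degree $1$.

  By Hopf's theorem \cite{milnor}, a self-map of a sphere of degree $1$ is homotopic to the identity. For a Lipschitz map, approximation makes the homotopy Lipschitz. Its Lipschitz constant can be bounded in terms of $M$, as follows. By the Arzel\`a--Ascoli theorem, there is a finite list of possible maps $\eta$ such that every possible $\eta$ is within uniform distance $1/2$ of one on the list. Fix a Lipschitz homotopy for each listed map. Join any other map to a nearby listed one by linear interpolation followed by $u\mapsto u/|u|$.

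  Let $(\eta_s:s\in[0,1])$ be the resulting homotopy from the identity to $\eta$. Define $\sigma(\psi(r\theta))$ to be $r\theta$ for $r\le1/2$ and $\frac12\eta_{2r-1}(\theta)$ for $r\ge1/2$, and let $\sigma:=p$ outside $\psi(I)$.
\end{proof}

\subsection{The Proof}

We begin with an outline. As in the usual proofs that $\asdim(X)\le d$ \cite{gromov,ls}, we cover a sequence of horospheres, here spaced a large distance $L$ apart. Passing from the vertices used on one horosphere to those used on the next would normally cost an extra dimension. Lemma~\ref{rename} avoids this but leaves bubbles behind. We never remove a bubble. Instead, we carry it to infinity through a nested sequence of cells, in the spirit of the classical argument that compresses an open manifold onto a spine of lower dimension \cite{whitehead}. Each such sequence follows a geodesic, and each vertex occurs in boundedly many bubbles. The resulting map changes slowly along vertical lines. Its Lipschitz constant along horospheres may be very large, but a final shift in depth corrects this.

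\begin{lem}\label{big}
  For every sufficiently large $L$ there exist a number $M_L$, a countable set $V$, and a map $F:Z\times\R\to\Delta_n(V)$ such that:
  \begin{compactenum}[(a)]
    \item for each $z$, the map $t\mapsto F(z,t)$ is $O(1/L)$-Lipschitz;
    \item for each $t$, the map $z\mapsto F(z,t)$ is $M_L$-Lipschitz with respect to $\rho_t$; and
    \item for each $w\in V$, the set $\{x:F(x)_w>0\}$ lies in the $M_L$-neighbourhood of a union of at most $M_L$ vertical lines.
  \end{compactenum}
\end{lem}

\begin{proof}
  Assume that $2\delta e^{-L}<1/(4C)$. For each $k\in\Z$, apply Lemma~\ref{unity} at depth $kL$ to obtain $V_k$, $g_k$, the sets $(W_v:v\in V_k)$, and the cells of \defin{level $k$}. Let $V$ be the disjoint union of the sets $V_k$.

  By \eqref{stretch} and Lemma~\ref{unity}(i), for each $v\in V_{k+1}$ we can choose $\pi(v)\in V_k$ with $W_v\subseteq W_{\pi(v)}$. Applying Lemma~\ref{rename} at each level, with these maps $\pi$, assigns a bubble $\omega_\varphi$ to each critical cell $\varphi$.

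  For each cell $\varphi$ of level $k$, choose $v\in V_{k+1}$ with $\rho_{(k+1)L}(v,\varphi(0))\le\delta$, and let $\varphi^+$ be the flat cell of $v$. It lies within $\rho_{kL}$-distance $2\delta e^{-L}$ of $\varphi(0)$, so
  \begin{equation}\label{nested}
    \varphi^+(I)\subseteq\varphi(\tfrac14I)\enspace .
  \end{equation}
  In particular, $\varphi\mapsto\varphi^+$ is injective. The \defin{chain} of a critical cell $\varphi$ is the sequence $\varphi,\varphi^+,\varphi^{++},\ldots$, and we say that each of its cells \defin{carries} $\omega_\varphi$. Only the first cell of a chain is critical, so injectivity implies that no cell belongs to two chains. A cell that belongs to a chain is \defin{loaded}.

  Let $F_k$ be obtained from $g_k$ by inserting, in each loaded cell of level $k$, the bubble that it carries. We join $F_k$ to $F_{k+1}$ by three homotopies, each parametrized by $s\in[0,1]$ and each taking values in $\Delta_n(V)$.

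  \emph{Stage 1: moving the bubbles.} Let $\varphi$ be a loaded cell of level $k$, carrying $\omega$, and let $\mu$ be the vertex to which $g_k$ maps its core. By \eqref{stretch} and \eqref{nested}, Lemma~\ref{shrink} applies to $\psi:=\varphi^{-1}\circ\varphi^+$ with $M:=C^2e^{bL}$. On the core of $\varphi$ use the homotopy
  \begin{equation}\label{move}
    \varphi(u)\longmapsto\omega^\mu\bigl((1-s)u+s\sigma(u)\bigr)\qquad(u\in\tfrac12I)\enspace ,
  \end{equation}
  and outside these cores keep $g_k$. The boundary of the core is mapped to $\mu$ throughout. At $s=1$, the map equals $\omega^\mu\circ(\varphi^+)^{-1}$ on the core of $\varphi^+$ and equals $\mu$ on the rest of the core of $\varphi$. So this stage ends with the map obtained from $g_k$ by inserting bubbles in the loaded flat cells of level $k+1$.

  \emph{Stage 2: refining.} Consider $(1-s)g_k+s\,\pi\circ g_{k+1}$. Its support at $z$ is contained in $\{w\in V_k:z\in W_w\}$, which has size at most $n+1$. On a loaded flat cell of level $k+1$, each of $g_k$ and $\pi\circ g_{k+1}$ equals a single vertex, by \eqref{nested} and Lemma~\ref{unity}(ii). For each $s$, the map is therefore constant on this cell, with value in $\Delta_1(V)$. We keep the bubble carried by the cell inserted throughout the stage.

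  \emph{Stage 3: changing vertices.} Take the homotopy $H_s$ of Lemma~\ref{rename} at level $k+1$, which starts at $\pi\circ g_{k+1}$. By Lemma~\ref{rename}(ii), we can again keep the bubbles inserted in the loaded flat cells of level $k+1$. By Lemma~\ref{rename}(i), at $s=1$ each critical cell of level $k+1$ has also received its bubble. So this stage ends at $F_{k+1}$.

  Define $F$ on $Z\times[kL,(k+1)L]$ by running each stage for time $L/3$. At a fixed point $z$, each stage is $O(1)$-Lipschitz in $s$. For \eqref{move}, this holds because $\omega^\mu$ is $O(1)$-Lipschitz and $|u-\sigma(u)|\le1$; the Lipschitz constant of $\sigma$ plays no part. This proves (a). For fixed $s$, each stage has a Lipschitz constant with respect to $\rho_{kL}$ that is bounded in terms of $L$, by \eqref{stretch} and Lemmas~\ref{unity}--\ref{shrink}. Since $\rho_{kL}\le\rho_t$ for $t\ge kL$, this proves (b).

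  For (c), let $w\in V_k$, and suppose that $F(z,t)_w>0$ with $t\in[iL,(i+1)L]$. By \eqref{collar}, there are two possibilities.

  The first is that $w$ is in the support at $z$ of the map into which the bubbles were inserted: $g_i$, $(1-s)g_i+s\,\pi\circ g_{i+1}$, or $H_s$. Then $i\in\{k-1,k\}$, and $z\in W_w$ by Lemma~\ref{unity}(i), Lemma~\ref{rename}(iii), and the choice of $\pi$. Hence $(z,t)$ is within distance $2\delta e^{bL}$ of the vertical line $\{w\}\times\R$.

  The second is that $z$ lies in the level-$i$ cell of a chain whose bubble has $w$ in the support of one of its values. The cells of a chain are nested compact sets, so they have a common point $z^*$, and $(z,t)$ is within distance $4\delta e^{bL}$ of $\{z^*\}\times\R$. It remains to count these chains. If $\varphi$ is the first cell of one and $\tau$ is its associated set, then $w\in\tau\cup\pi(\tau)$. Thus $\varphi$ has level $k$ or $k+1$, and $\varphi(I)\subseteq W_w$. Within either level, the centres of the cells are $(e^{-bL}/C)$-separated with respect to $\rho_{kL}$. By the packing bound there are $O(e^{nbL})$ such chains, which proves (c).
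\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
  Take $F$ from Lemma~\ref{big}, let $L'\ge R$, and define $F'(z,t):=F(z,t-L')$. Suppose that $(z,t)$ and $(z',t')$ are at distance at most $R$. Then $|t-t'|\le R$, and the geodesic between them has depth at least $t-R$ everywhere. Projecting it along vertical lines to depth $t-L'$ shows that $\rho_{t-L'}(z,z')\le Re^{R-L'}$. By (a) and (b),
  \[
    \|F'(z,t)-F'(z',t')\|\le M_LRe^{R-L'}+O(R/L)\enspace .
  \]
  Choose first $L$ and then $L'$ so that this is less than $1/d^2$, and apply Observation~\ref{colouring} to $F'$. Each set $\{x:F'(x)_w>0\}$ lies within distance $L'$ of $\{x:F(x)_w>0\}$, so (c) gives the theorem with $K:=M_L+L'$.

  For the statement about growth, the part of the $K$-neighbourhood of a geodesic that lies in a ball of radius $r$ is covered by $O(r+K)$ balls of radius $K+1$. By volume comparison, the size of a $1$-separated subset of such a ball is bounded in terms of $K$.
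\end{proof}

\section{Proof of Theorem~\ref{lower}}

We work in a discrete model of $\HH^2$. Let $G$ be the graph with vertex set $\Z\times\Z$ whose edges join each $(i,j)$ to $(i,j+1)$ and to $(i+1,3j+l)$ for $l\in\{0,1,2,3\}$. Drawing $(i,j)$ at the point $(j3^{-i},-i)$ exhibits $G$ as a triangulation of the plane. The vertices with first coordinate $i$ form a path, called \defin{level $i$}, which is ordered from left to right by $j$. The \defin{children} of $(i,j)$ are $(i+1,3j+l)$ for $l\in\{0,1,2\}$. This defines parents, ancestors, and descendants, where each vertex counts as its own descendant. Two vertices are \defin{unrelated} if neither descends from the other. In that case one is \defin{to the left} of the other, meaning that this is true of their descendants on each common level.

\subsection{Tree-Partitions}

A \defin{tree-partition} of $G$ is a partition of its vertices whose parts are the nodes of a tree, such that the ends of each edge of $G$ lie in equal or adjacent parts.

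\begin{obs}\label{components}
  The monochromatic connected components of any $2$-colouring of $G$ form a tree-partition.
\end{obs}

\begin{proof}
  Let $B$ and $B'$ be adjacent components. A triangle meets at most two components, so it has an even number of edges between $B$ and $B'$. Every cycle of $G$ is a sum of triangles modulo $2$, so the same is true of every cycle. A cycle through $BB'$ in the adjacency graph of the components would lift to a cycle of $G$ with exactly one such edge. Hence this adjacency graph is a tree.
\end{proof}

We will prove the following statement, in which the parts need not be connected. Growth is measured using distances in $G$.

\begin{thm}\label{tree}
  If $f$ is the growth of a tree-partition of $G$, then there exists $c>0$ such that $f(r)\ge cr^2$ for all $r\ge1$.
\end{thm}

The proof builds on an argument that Dujmovi\'c, Joret, Micek, Morin, and Wood \cite{djmmw} gave for binary trees with a path through each level. They alternate a percolation lemma with the next observation in order to multiply, again and again, the number of nearby vertices in a single part. Lemmas~\ref{percolation} and~\ref{triple} adapt their steps to $G$. To reach the quadratic bound, we apply these steps along sequences of vertices with bounded gaps.

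\begin{obs}[\cite{djmmw}]\label{neighbours}
  Let $B$ be a part of a tree-partition of $G$ and let $Y$ be a component of $G-B$. The vertices of $Y$ that have a neighbour in $B$ all belong to one part.
\end{obs}

\begin{proof}
  The parts that meet $Y$ form a subtree that avoids $B$, and such a subtree contains at most one neighbour of $B$.
\end{proof}

Until the end of the proof of Theorem~\ref{tree}, fix a tree-partition of $G$ whose growth $f$ satisfies
\begin{equation}\label{assumption}
  \inf_{r\ge1}f(r)/r^2=0\enspace .
\end{equation}
Since $f$ is non-decreasing, we can fix an integer $D\ge1$ with $f(2D)<3^D$.

\subsection{Percolation and Tripling}

A \defin{ray} is an infinite path in which each vertex is followed by one of its children. For a part $B$, a vertex is \defin{$B$-free} if it is the first vertex of a ray that avoids $B$.

\begin{lem}\label{percolation}
  Let $B$ be a part. Every vertex $u$ has a $B$-free descendant exactly $D$ levels below it. If the parent of $u$ is in $B$, then $u$ has a $B$-free descendant, at most $D$ levels below it, whose parent is in $B$.
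\end{lem}

\begin{proof}
  Call a vertex \defin{clear} if none of its descendants at most $D$ levels below it is in $B$. Every vertex has a clear descendant exactly $D$ levels below it, since otherwise $B$ has $3^D$ vertices in a ball of radius $2D$. Applying this repeatedly, starting from $u$, gives clear vertices $w_1,w_2,\ldots$, and the ray from $w_1$ through all of them avoids $B$. For the second statement, extend this ray upwards until the parent of its first vertex is in $B$. This happens at $u$ at the latest.
\end{proof}

A vertex $a$ is \defin{$t$-rich for $B$} if it has $3^t$ pairwise unrelated descendants, each at most $t(D+1)$ levels below $a$ and each with its parent in $B$. Thus $a$ is $0$-rich for $B$ exactly when its parent is in $B$. If some vertex is $t$-rich, then $f(t(D+1)+1)\ge3^{t-1}$. By \eqref{assumption},
\begin{equation}\label{poor}
  \text{there exists $t$ such that no vertex is $t$-rich for any part.}
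\end{equation}

\begin{lem}\label{triple}
  Let $S$ be a non-empty set of vertices, each $t$-rich for a part $B$. Then at least one of the following holds:
  \begin{compactenum}[(i)]
    \item there is a part for which every vertex of $S$ is $(t+1)$-rich; or
    \item there are two $B$-free vertices in different components of $G-B$, each of which descends from a vertex of $S$ at most $(t+1)(D+1)$ levels above it.
  \end{compactenum}
\end{lem}

\begin{proof}
  For each $a\in S$, apply Lemma~\ref{percolation} to the $3^t$ descendants that make $a$ rich. We obtain $3^t$ unrelated $B$-free descendants of $a$, at most $t(D+1)+D$ levels below $a$, whose parents are in $B$. If (ii) fails, then the vertices obtained from all $a\in S$ lie in one component of $G-B$. By Observation~\ref{neighbours} they lie in one part, and their children show that (i) holds for this part.
\end{proof}

\subsection{The Proof}

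An \defin{$\ell$-ladder} is a finite sequence of pairwise unrelated vertices, in left-to-right order, in which consecutive terms are at distance at most $\ell$. We first find long ladders that are $0$-rich for a single part. We then cut a long ladder into blocks and apply Lemma~\ref{triple} to each. If outcome (ii) occurs in every block, then the part contains quadratically many vertices of one ball. Otherwise some block becomes richer.

\begin{lem}\label{startup}
  There exist a part $B$ and an integer $\ell$ such that there are arbitrarily long $\ell$-ladders whose terms are all $0$-rich for $B$.
\end{lem}

\begin{proof}
  Any vertex is $0$-rich for some part. Apply Lemma~\ref{triple} repeatedly, with $S$ consisting of this vertex. By \eqref{poor}, outcome (ii) eventually occurs, for some part $B$. Following the two rays down to a common level gives a \defin{split pair}: two $B$-free vertices on the same level and in different components of $G-B$.

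  Given a split pair on level $i$, choose a ray avoiding $B$ from each of its vertices. The segment of level $i$ between the rays contains a vertex $y\in B$. For each vertex $x$ of the closed segment of level $i+1$ between the rays, use Lemma~\ref{percolation} to choose a $B$-free descendant $\hat x$ on level $i+1+D$. For the two ends of the segment, choose $\hat x$ on the given rays. Then there are consecutive vertices $x,x'$ of the segment for which $\hat x,\hat x'$ is a split pair. Let $a$ be one of the three children of $y$ that is neither $x$ nor $x'$. Repeat the construction with the new split pair.

  This produces vertices $a_j,x_j,x_j'$ for $j=0,1,2,\ldots$, where each triple lies on one level and the next triple lies $D+1$ levels lower. Each $a_j$ is $0$-rich for $B$. Since $x_j$ and $x_j'$ are consecutive, every vertex of a later triple descends from one of them. This has two consequences. First, $\dist_G(a_{j+1},a_{j+2})\le3D+4$. Second, $a_j$ is unrelated to all later terms, and it is either to the left of all of them or to the right of all of them. Call $j\ge1$ a \defin{left} or \defin{right index} accordingly.

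  If there are arbitrarily long runs of consecutive left indices, then these runs give $(3D+4)$-ladders. Otherwise there are infinitely many right indices, with gaps bounded by some integer $s$. Taken in reverse order, they give arbitrarily long $s(3D+4)$-ladders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
  Assume \eqref{assumption}, and take $\ell$ from Lemma~\ref{startup}. We contradict \eqref{poor} by proving, by induction on $t$, that for every $m\ge1$ there is an $\ell$-ladder of $m$ terms that are all $t$-rich for one part. Lemma~\ref{startup} is the case $t=0$.

  Suppose that the statement holds for $t$, but fails for $t+1$ and some $m$. Let $q$ be any positive integer. Take an $\ell$-ladder $a_1,\ldots,a_{qm}$ whose terms are $t$-rich for a part $B$, and divide it into $q$ blocks of $m$ consecutive terms. By the choice of $m$, outcome (ii) of Lemma~\ref{triple} holds for every block. So each block gives two rays in different components of $G-B$.

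  Let $i_0$ be the level of $a_1$, let $N:=\ell qm$, and let $i_1:=i_0+N+(t+1)(D+1)$. Each term of the ladder is within distance $N$ of $a_1$, so all $2q$ rays meet every level $i\ge i_1$. On such a level, the segment between the two rays of a block contains a vertex of $B$. The segments of different blocks are disjoint, because the ladder is in left-to-right order. The levels $i_1,\ldots,i_1+q-1$ therefore yield $q^2$ distinct vertices of $B$.

  Let $y$ be one of these vertices, and write $\bar v$ for the ancestor of a vertex $v$ on level $i_0-N$. Wherever it is defined, $v\mapsto\bar v$ sends adjacent vertices to equal or consecutive ones. Thus each $\bar a_j$ is within $N$ steps of $\bar a_1$ along that level. So is $\bar y$, which lies in the segment spanned by two of these vertices. Hence
  \begin{align*}
    \dist_G(y,a_1)
      &\le\dist_G(y,\bar y)+\dist_G(\bar y,\bar a_1)+\dist_G(\bar a_1,a_1)\\
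      &\le\bigl(2N+(t+1)(D+1)+q\bigr)+N+N\ \le\ \kappa q\enspace ,
  \end{align*}
  where $\kappa:=4\ell m+(t+1)(D+1)+1$ does not depend on $q$. Therefore $f(\kappa q)\ge q^2$ for every $q$. This contradicts \eqref{assumption} and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
  Place the vertex $(i,j)$ of $G$ at the point $(2j3^{-i},3^{-i})$ of the upper half-plane model of $\HH^2$. Consecutive vertices of a level are at distance $\operatorname{arcosh}3>1$, and vertices on different levels are at distance at least $\ln3>1$, so these points are $1$-separated. Adjacent vertices are at distance at most $\operatorname{arcosh}3+\ln3<3$. A $2$-colouring of $\HH^2$ thus induces a $2$-colouring of $G$ in which each monochromatic connected component lies in a monochromatic $3$-component of $\HH^2$. A ball of radius $r$ in $G$ lies in a ball of radius $3r$ in $\HH^2$, so the result follows from Observation~\ref{components} and Theorem~\ref{tree}.
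\end{proof}

\section{Open Problems}

Hume, Mackay, and Tessera \cite{hmt} proved that a symmetric space $X$ of non-compact type and rank $k$ has $\asdim_{\poly(p)}(X)\ge\dim X-k$ for every $p$. By Theorems~\ref{upper} and~\ref{lower}, when $k=1$ this bound is attained with $p=1$ unless $X=\HH^2$. In other words, the components need grow no faster than the flats of $X$. It is natural to ask whether this persists in higher rank:
\begin{quote}
  Does every irreducible symmetric space $X$ of non-compact type and rank $k\ge2$ satisfy $\asdim_{\poly(k)}(X)=\dim X-k$?
\end{quote}
Our construction does not answer this. With a single depth parameter, the obstructions to changing vertices are confined to separate cells, and each can be carried away on its own. With $k$ parameters, the homotopies in different directions would have to be compatible with each other.

The number of geodesics in our proof of Theorem~\ref{upper} is exponential in $R$. We do not know whether, for $\HH^d$, it can be bounded by a function of $d$ alone, with only the radius of the neighbourhood depending on $R$.

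\end{document}
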